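\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\define}[1]{\textbf{#1}}

\title{A short proof of Ryan's theorem for strongly irreducible subshifts on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barbieri, Carrasco-Vargas and Rivera-Burgos proved that if $X$ is a nonempty strongly irreducible subshift on an infinite group, then every central element of $\Aut(X)$ is a shift. We give a short, self-contained proof of this theorem in its full generality.

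We obtain their marker lemma from one counting estimate, which treats all overlaps and all infinite groups alike. Then, given an automorphism which is not a shift, we construct one involution that does not commute with it.
\end{abstract}

\section{Introduction}

Markers have been the standard way of building automorphisms of subshifts since the work of Hedlund~\cite{Hedlund} and of Boyle, Lind and Rudolph~\cite{BLR}. A marker is a pattern whose occurrences cannot interfere with each other, so that the symbols next to all of them can be rewritten at once. When automorphisms are this plentiful, few maps should commute with all of them. Ryan~\cite{Ryan1,Ryan2} showed that for full $\ZZ$-shifts, and then for irreducible $\ZZ$-subshifts of finite type (SFTs), the only central automorphisms are the powers of the shift. Hochman~\cite{Hochman} proved the analogous statement for transitive $\ZZ^d$-SFTs with positive entropy.

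Barbieri, Carrasco-Vargas and Rivera-Burgos~\cite{BCR} carried Ryan's theorem to strongly irreducible subshifts on all infinite groups, with no finite type assumption. Our aim is to give a simpler proof of their result. Write $Z(\cdot)$ for the center of a group and $\fix(X)$ for the kernel of the shift action on $X$.

\begin{maintheorem}[{\cite[Theorem 1]{BCR}}]\label{thm:Ryan}
If $X$ is a nonempty strongly irreducible subshift on an infinite group $G$, then $Z(\Aut(X))$ consists exactly of the shifts by those $g\in G$ which are central modulo $\fix(X)$. Consequently
\[ Z(\Aut(X))\cong Z\bigl(G/\fix(X)\bigr). \]
\end{maintheorem}

Salo and Schmieding~\cite{SaloSchmieding} have since proved stronger, finitary versions of Ryan's theorem through the action on homoclinic points. Their results concern contractible $\ZZ^d$-SFTs with a fixed point and certain full shifts on finitely generated groups. For Theorem~\ref{thm:Ryan} itself we know of no earlier proof besides the one in~\cite{BCR}.

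The longest part of that proof is a marker lemma, which we also prove in full. Call a pattern $p$ with support $T$ \define{$g$-overlapping} if $p(t)=p(gt)$ whenever $t,gt\in T$. For finite sets $Y\subsetneq W\subset G$, a \define{$(Y,W)$-marker} is a pattern of $X$ with support $W\smallsetminus Y$ which is not $g$-overlapping for any $g\in WY^{-1}\smallsetminus\fix(X)$.

\begin{maintheorem}[{\cite[Theorem 5]{BCR}}]\label{thm:markers}
If $X$ is a nonempty strongly irreducible subshift on an infinite group $G$, then for each finite $Y\subset G$ there is a $(Y,W)$-marker for some finite $W$. If $G$ is finitely generated and $B(r)$ is the ball of radius $r$ in a word metric, then $(B(r),B(37r))$-markers exist for all large $r$.
\end{maintheorem}

There are two simplifications. The first concerns markers. In~\cite{BCR} they are assembled from three patterns, which exclude long, mid and short range overlaps by three different arguments. The construction needs a word metric. Locally finite groups therefore require growth and diameter estimates along a chain of finite subgroups, and general groups require restriction to subgroups. We use the same estimate for every overlap, and we replace balls by powers of any sufficiently large finite set $C$. There are then at most $|C|^4$ overlaps to exclude, and the probability of each is exponentially small in $|C|$.

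The second concerns the passage from markers to Theorem~\ref{thm:Ryan}. In~\cite{BCR} one builds a family of ``egg markers'' realizing every pattern on a given support, and lets its symmetric group act on $X$. A central automorphism is shown to permute the family up to displacements; then the permutation is shown to be trivial, and the displacements to be equal. We need only one involution. The point is to fix the region $D$ that will be rewritten \emph{before} choosing the marker. If $\varphi$ is not a shift, then for each $g\in D$ we can include in the marker a witness to the fact that $\varphi$ is not the shift by $g$. One computation then shows that $\varphi$ does not commute with the involution.

Several ingredients are borrowed. Markers were obtained by counting in~\cite{Hochman}, and by a union bound in Meyerovitch's work on strongly irreducible SFTs over abelian groups~\cite[Section 7]{Meyerovitch}. The comparison of a polynomial with an exponential is made in~\cite{BCR} for balls and long range overlaps. The way of counting in Lemma~\ref{lem:count} is familiar from Garden of Eden theorems, see~\cite{CSC} and~\cite[Lemma 3.6]{Wacker}. Lemma~\ref{lem:exchange} is a variant of~\cite[Lemma 4.7]{BCR}, whose proof is credited there to Salo, and the infinite product in Lemma~\ref{lem:involution} is modeled on Salo's gate lattices~\cite{Salo}. Finally, comparing two compositions at the identity is the first step of~\cite[Proposition 5.1]{BCR}; our choice of marker makes the remaining steps unnecessary. We do not revisit the embedding theorems of~\cite{BCR}.

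Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:markers} proves Theorem~\ref{thm:markers}. The involution is built in Section~\ref{sec:involutions} and used in Section~\ref{sec:ryan} to prove Theorem~\ref{thm:Ryan}. Section~\ref{sec:perspectives} notes that the same proof works under a weaker hypothesis. None of the proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

We fix an infinite group $G$, not necessarily countable, with identity $\Id$. We write $S\Subset G$ when $S$ is a finite subset of $G$.

\subsection{Shift spaces and automorphisms}

For a finite set $A$, the group $G$ acts on the compact space $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \define{subshift} is a closed invariant set $X\subset A^G$, and it is \define{non-trivial} if it has at least two points. The kernel $\fix(X)$ of the action on $X$ is a normal subgroup of $G$.

A \define{pattern} is a map $p\colon S\to A$, where $S=\supp(p)\Subset G$. We put $L_S(X)=\{x|_S : x\in X\}$ and $L(X)=\bigcup_{S\Subset G}L_S(X)$. Cylinders are always taken inside $X$, so that $[p]=\{x\in X : x|_S=p\}$. The common extension of two maps with disjoint domains is written $p\vee q$.

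An \define{endomorphism} of $X$ is a continuous equivariant map $\varphi\colon X\to X$, and $\Aut(X)$ is the group of bijective endomorphisms. By compactness, $\varphi(x)(\Id)=\Phi(x|_F)$ for some $F\Subset G$ and some \define{local rule} $\Phi\colon L_F(X)\to A$. By equivariance, $\varphi(x)(h)$ depends only on $x|_{hF}$, and $\varphi$ is determined by the function $x\mapsto\varphi(x)(h)$ for any one $h\in G$.

If $g$ is central modulo $\fix(X)$, then $\tau_g(x)=g^{-1}x$ defines an automorphism of $X$, which is also given by $\tau_g(x)(h)=x(hg)$. We call it a \define{central shift}. Central shifts commute with all endomorphisms. As $G/\fix(X)$ acts faithfully, they form a subgroup of $Z(\Aut(X))$ isomorphic to $Z(G/\fix(X))$.

\subsection{Strongly irreducible subshifts}

\begin{definition}
A subshift $X$ is \define{strongly irreducible} with \define{constant} $K\Subset G$ if $[p]\cap[q]\neq\varnothing$ for all $p,q\in L(X)$ such that $\supp(p)K\cap\supp(q)=\varnothing$.
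\end{definition}

Every finite set containing a constant is again a constant, so we may choose a convenient one.

\begin{lemma}\label{lem:K}
A non-trivial strongly irreducible subshift $X$ has a constant $K=K^{-1}\ni\Id$ with the following properties.
\begin{enumerate}[(1)]
\item For all $S\Subset G$ and $x,y\in X$, some $z\in X$ agrees with $x$ on $S$ and with $y$ outside $SK$.
\item For all $g\in G\smallsetminus\fix(X)$ and $h\in G$, there are $x\in X$ and $t\in hK$ with $x(t)\neq x(gt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, every constant satisfies (1). For (2), let $K_0\ni\Id$ be a constant and suppose first that $h=\Id$. If $g\notin K_0$, we can put distinct symbols at $\Id$ and $g$, so $t=\Id$ works. Each of the finitely many $g\in K_0\smallsetminus\fix(X)$ acts non-trivially, so $x(t_g)\neq x(gt_g)$ for some $x\in X$ and $t_g\in G$. Let $K$ be a finite symmetric set containing $K_0$ and these $t_g$. For general $h$, apply the case just proved to $h^{-1}gh\notin\fix(X)$ and shift the resulting configuration by $h$.
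\end{proof}

\begin{remark}
One cannot always take $t=h$ in (2), a point which is overlooked in the proof of~\cite[Lemma 3.13]{BCR}. Let $G=\ZZ\times S_3$, let $g\in S_3$ be a transposition, and let $X$ consist of the $x\in\{0,1\}^G$ with $x(hg)=x(h)$ for all $h$. This subshift is strongly irreducible and $\fix(X)$ is trivial, yet $x(\Id)=x(g)$ for all $x\in X$.
\end{remark}

If $X$ is a single point, then $\fix(X)=G$ and both theorems are immediate. In Sections~\ref{sec:markers} to~\ref{sec:ryan} we therefore fix a non-trivial strongly irreducible subshift $X\subset A^G$ and a constant $K$ as in Lemma~\ref{lem:K}.

\section{Markers on infinite groups}\label{sec:markers}

We first show that overlaps are exponentially rare, at a rate which does not depend on $g$.

\begin{lemma}\label{lem:count}
There is $\theta\in(0,1)$ with the following property. If $g\notin\fix(X)$ and $H,T\Subset G$ satisfy $HK\cup gHK\subset T$, then the proportion of $g$-overlapping patterns in $L_T(X)$ is at most $\theta^{|H|}$.
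\end{lemma}

\begin{proof}
Put $S(h)=hK\cup ghK$. The set $S(h)K$ meets $S(h')$ only if $h'\in\{\Id,g^{-1}\}S(h)K^2$, hence for at most $4|K|^3$ elements $h'$. This relation between $h$ and $h'$ is symmetric. So we can greedily choose $h_1,\dots,h_m\in H$, with $m\geq |H|/(4|K|^3)$, such that the sets $S_i=S(h_i)$ satisfy $S_iK\cap S_j=\varnothing$ for $i\neq j$. Let
\[ \Omega_i=\{p\in L_T(X) : p(t)=p(gt)\text{ for all } t\in h_1K\cup\dots\cup h_iK\}. \]
Then $\Omega_0=L_T(X)$, and $\Omega_m$ contains every $g$-overlapping pattern.

Sort the elements of $\Omega_{i-1}$ into classes according to their restriction to $T\smallsetminus S_iK$. A class has at most $N=|A|^{2|K|^2}$ elements, and we claim that one of them lies outside $\Omega_i$. Let $y|_T$ belong to the class, with $y\in X$. By Lemma~\ref{lem:K}(2) there is $x\in X$ with $x(t)\neq x(gt)$ for some $t\in h_iK$. By Lemma~\ref{lem:K}(1) some $z\in X$ agrees with $x$ on $S_i$ and with $y$ outside $S_iK$, in particular on $S_1,\dots,S_{i-1}$. Then $z|_T$ is in the class and not in $\Omega_i$.

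It follows that $|\Omega_i|\leq(1-1/N)|\Omega_{i-1}|$ for each $i$, so we may take $\theta=(1-1/N)^{1/(4|K|^3)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markers}]
Suppose that $Y\subsetneq W$, $P$ and $C$ are finite sets such that
\begin{equation}\label{eq:shapes}
WY^{-1}\subset PP^{-1}\qquad\text{and}\qquad PCK\subset W.
\end{equation}
Given $g\in WY^{-1}\smallsetminus\fix(X)$, write $g=ba^{-1}$ with $a,b\in P$, and let $H=aC\smallsetminus(YK\cup g^{-1}YK)$. The sets $HK\subset aCK$ and $gHK\subset bCK$ lie in $W$ and avoid $Y$, so Lemma~\ref{lem:count} applies with $T=W\smallsetminus Y$. Summing over $g$, the proportion of patterns in $L_{W\smallsetminus Y}(X)$ which are not $(Y,W)$-markers is at most
\begin{equation}\label{eq:bound}
|P|^2\,\theta^{|C|-2|YK|}.
\end{equation}

Given $Y$, let $C$ be a finite symmetric set containing $\Id$ and $YK$, and take $P=C^2$ and $W=C^3K$. Since $KY^{-1}\subset C$, condition~\eqref{eq:shapes} holds. The bound~\eqref{eq:bound} is at most $|C|^4\theta^{|C|-2|YK|}$. As $G$ is infinite, we can take $C$ so large that this is less than $1$.

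If $G$ is finitely generated and $K\subset B(r)$, then~\eqref{eq:shapes} holds for $Y=B(r)$, $W=B(37r)$, $P=B(19r)$ and $C=B(17r)$. The ball $C$ contains three disjoint translates of $B(2r)\supset YK$, centered at elements of length $0$, $5r$ and $10r$. As $P\subset C^2$, the bound~\eqref{eq:bound} is at most $|C|^4\theta^{|C|/3}$, which is less than $1$ for large $r$.
\end{proof}

\section{Involutions}\label{sec:involutions}

Let $D\Subset G$, and let $q\in L(X)$ have support disjoint from $D$. We say that $q$ \define{accepts} $u\in A^D$ if $u\vee x|_{G\smallsetminus D}\in X$ for every $x\in[q]$. This property passes to every extension of $q$ in $L(X)$ whose support avoids $D$.

\begin{lemma}\label{lem:exchange}
Let $F\Subset G$, let $\Phi\colon L_F(X)\to A$ be non-constant, and put $D=FK$. Some $q\in L(X)$ with support disjoint from $D$ accepts two patterns $u,v\in L_D(X)$ with $\Phi(u|_F)\neq\Phi(v|_F)$.
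\end{lemma}

\begin{proof}
Let $X'=\{x|_{G\smallsetminus D} : x\in X\}$. For each pair $u,v\in L_D(X)$ with $\Phi(u|_F)\neq\Phi(v|_F)$, the set
\[ \{z\in X' : u\vee z\in X\text{ and }v\vee z\in X\} \]
is closed in $X'$. These finitely many sets cover $X'$ by Lemma~\ref{lem:K}(1), so one of them has nonempty interior in $X'$. It therefore contains all elements of $X'$ which extend some pattern $q\in L(X)$ supported outside $D$.
\end{proof}

If such a pattern also contains a marker, then $u$ and $v$ can be exchanged at all of its occurrences.

\begin{lemma}\label{lem:involution}
Let $D\subset Y\subsetneq W\Subset G$. Suppose that $p\in L(X)$ has support in $W\smallsetminus D$, extends a $(Y,W)$-marker, and accepts two distinct patterns $u,v\in A^D$. Then there is an involution $\pi\in\Aut(X)$ such that, for all $x\in X$:
\begin{enumerate}[(1)]
\item if $x\in[p\vee u]$, then $\pi(x)|_D=v$;
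\item if $gx\notin[p]$ for every $g\in D$, then $\pi(x)(\Id)=x(\Id)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ exchange the cylinders $[p\vee u]$ and $[p\vee v]$ by rewriting $D$, and fix all other points of $X$. Since $p$ accepts $u$ and $v$, this is a continuous involution of $X$. Its conjugate $s_g=gsg^{-1}$ depends only on the coset $g\fix(X)$. The map $s_g$ reads only sites of $gW$, changes only sites of $gD$, and is the identity outside $g[p]$. For each $g\notin\fix(X)$,
\begin{equation}\label{eq:dichotomy}
[p]\cap g[p]=\varnothing\qquad\text{or}\qquad gD\cap W=D\cap gW=\varnothing.
\end{equation}
Indeed, if the first alternative fails, then $p$ is both $g$-overlapping and $g^{-1}$-overlapping. As $p$ extends a marker, neither $g$ nor $g^{-1}$ lies in $WD^{-1}$, which is the second alternative. In the first case $s$ and $s_g$ move disjoint sets of points, and in the second neither changes a site that the other reads. So they commute, and by conjugation all the $s_g$ commute with each other.

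For a finite set $I\subset G/\fix(X)$, let $s_I$ be the product of the corresponding involutions. Given $T\Subset G$, a factor whose coset does not meet $TD^{-1}$ changes no site of $T$. Applying such factors last, we see that $s_I(x)|_T$ is the same for all $I$ which contain the finitely many cosets meeting $TD^{-1}$. Thus, as $I$ increases, the continuous involutions $s_I$ converge uniformly to a map $\pi\colon X\to X$, which is again a continuous involution. It is equivariant because $gs_Ig^{-1}=s_{gI}$.

For (1), apply the factor $s$ first. It sends $x$ into $[p\vee v]$, and by~\eqref{eq:dichotomy} no other factor changes a point of $[p]$ on $W$. For (2), apply first the factors whose cosets meet $D^{-1}$. By assumption they all fix $x$, and the others do not change the site $\Id$.
\end{proof}

\section{Ryan's theorem}\label{sec:ryan}

The next lemma provides the witnesses that we will attach to the marker.

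\begin{lemma}\label{lem:witness}
Let $\varphi$ be an endomorphism of $X$ which is not a central shift, and let $g\in G$. There are infinitely many $h\in G$ such that $\varphi(x)(h)\neq x(gh)$ for some $x\in X$.
\end{lemma}

\begin{proof}
Otherwise the set $H=\{h\in G : \varphi(x)(h)=x(gh)\text{ for all }x\in X\}$ is cofinite. Let $a\in G$. The set $H\cap a^{-1}H$ is also cofinite, so it contains a translate $hK$. For $t\in hK$ and $x\in X$ we have
\[ x(gat)=\varphi(x)(at)=\varphi(a^{-1}x)(t)=(a^{-1}x)(gt)=x(agt). \]
Replacing $x$ by $gax$ gives $x(t)=x(a^{-1}g^{-1}agt)$ for all $t\in hK$ and $x\in X$. By Lemma~\ref{lem:K}(2), $a^{-1}g^{-1}ag\in\fix(X)$. As $a$ is arbitrary, $g$ is central modulo $\fix(X)$. The endomorphisms $\varphi$ and $\tau_g$ agree at any site of $H$, so $\varphi=\tau_g$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\varphi$ be a non-constant endomorphism of $X$ which is not a central shift. Then some involution in $\Aut(X)$ does not commute with $\varphi$.
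\end{proposition}

\begin{proof}
Let $\Phi\colon L_F(X)\to A$ be a local rule for $\varphi$. It is non-constant, so Lemma~\ref{lem:exchange} provides $D$, $u$, $v$ and $q$. We first extend $q$, keeping its support disjoint from $D$, until
\begin{equation}\label{eq:witness}
g\varphi(y)\notin[q]\qquad\text{for all }y\in[q]\text{ and }g\in D.
\end{equation}
Take the elements $g\in D$ one at a time. For all but finitely many $h$, the set $S=hF\cup\{gh\}$ is disjoint from $D\cup\supp(q)K$. By Lemma~\ref{lem:witness} we can choose such an $h$, and $x\in X$, with $\varphi(x)(h)\neq x(gh)$. Replace $q$ by $q\vee x|_S$, which is in $L(X)$ by strong irreducibility. Every $y\in[q]$ now satisfies
\[ (g\varphi(y))(gh)=\varphi(y)(h)=\varphi(x)(h)\neq x(gh)=q(gh). \]
This gives~\eqref{eq:witness} for $g$, and later extensions preserve it because they only shrink $[q]$.

Put $Y=D\cup\supp(q)K$, and let $d$ be a $(Y,W)$-marker given by Theorem~\ref{thm:markers}. The pattern $p=q\vee d$ is in $L(X)$ by strong irreducibility, and it accepts $u$ and $v$. In particular there is a point $y\in[p\vee u]$. Let $\pi$ be the involution of Lemma~\ref{lem:involution}. Part (1) of that lemma applies to $y$, and by~\eqref{eq:witness} part (2) applies to $\varphi(y)$. Hence
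\[ \varphi(\pi(y))(\Id)=\Phi(v|_F)\neq\Phi(u|_F)=\varphi(y)(\Id)=\pi(\varphi(y))(\Id). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ryan}]
We saw in Section~\ref{sec:prelim} that the central shifts form a subgroup of $Z(\Aut(X))$ isomorphic to $Z(G/\fix(X))$. An automorphism of a non-trivial subshift is non-constant, so by Proposition~\ref{prop:main} no other automorphism is central.
\end{proof}

\section{Perspectives}\label{sec:perspectives}

It is asked in~\cite[Question 7.1]{BCR} whether strong irreducibility can be weakened in Theorem~\ref{thm:Ryan}. The proof above does not really need one constant that works for all shapes. Following Salo~\cite{Salo}, a subshift $X$ has the \define{eventual filling property} if every $S\Subset G$ is contained in some $S^+\Subset G$ such that, for all $x,y\in X$, some $z\in X$ agrees with $x$ on $S$ and with $y$ outside $S^+$.

\begin{proposition}
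Theorems~\ref{thm:Ryan} and~\ref{thm:markers} remain true if strong irreducibility is replaced by the eventual filling property.
\end{proposition}

\begin{proof}
We go through the places where patterns were glued. Taking $K_0=\{\Id\}^+$ in the proof of Lemma~\ref{lem:K} gives a finite symmetric set $K\ni\Id$ with property (2).

Next, there is a finite symmetric set $M\ni\Id$ such that $SM$ can serve as $S^+$ for every set of the form $S=aK\cup bK$. To see this, assume by invariance that $a=\Id$. If $bK^+\cap K=\varnothing$, insert $x|_K$ and then $x|_{bK}$, which changes only sites of $SK^+$. Only finitely many $b$ remain, and it suffices that $M$ contain $K^+$ and their sets $(K\cup bK)^+$. The proof of Lemma~\ref{lem:count} now applies with $S_iM$ in place of $S_iK$, with $m\geq|H|/(4|K|^2|M|)$ and $N=|A|^{2|K||M|}$.

Finally, take $D=F^+$ in Lemma~\ref{lem:exchange}, and replace $\supp(q)K$ by $\supp(q)^+$ in the proof of Proposition~\ref{prop:main}. No other step uses strong irreducibility.
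\end{proof}

The authors of~\cite{BCR} also ask about transitive SFTs with positive entropy on amenable groups. Our argument does not settle that case, since it depends on being able to insert a prescribed pattern into every configuration.

\end{document}
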